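\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\sT}{\mathsf T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{\mathrm{ext}}

\title[The JMGT equation in H\"older spaces]{The sharp H\"older threshold for global existence for the Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

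\begin{abstract}
We study the Cauchy problem in $\R^3$ for the dissipative Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics. We prove global existence when $\nabla u_0$ and $u_1$ are small in $L^2\cap C^s$ and $u_2$ is small in $H^{-1}\cap C^{s-1}$, for any $s>1/2$. The Besov theory of Said-Houari required $u_1\in B^{7/2}_{2,1}$. The exponent $1/2$ is sharp: for every $s<1/2$ we construct smooth, compactly supported data, arbitrarily small in the same norm, whose solutions blow up in an arbitrarily short time. Consequently $1/2$ is the infimum of the smoothness indices for which small data global existence holds, over the whole scale of Besov spaces. The existence proof controls averages of the solution over boxes in null hyperplanes. The blow-up is produced by waves which focus along a null ray and amplify a thin pulse travelling on that ray.
\end{abstract}

\maketitle

\section{Introduction}

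Sound of high intensity, such as the focused ultrasound used in medicine, is described by nonlinear wave equations. When heat conduction obeys the Cattaneo law, the acoustic velocity potential satisfies the Jordan--Moore--Gibson--Thompson (JMGT) equation \cite{Jordan}
\begin{equation}\label{JMGT}
\begin{gathered}
\tau u_{ttt}+u_{tt}-c^2\Delta u-\beta\Delta u_t=\partial_t\Big(\frac{B}{2Ac^2}u_t^2+|\nabla u|^2\Big),\\
(u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2).
\end{gathered}
\end{equation}
Here $\tau>0$ is the relaxation time, $c>0$ is the speed of sound, and $B/A>0$ is the parameter of nonlinearity. We take $x\in\R^3$ and assume throughout the dissipativity condition $\beta>\tau c^2$.

In bounded domains, global existence for small data goes back to Kaltenbacher, Lasiecka and Pospieszalska \cite{KLP}. Blow-up for large data was proved by Nikoli\'c and Winkler \cite{NW} for the Westervelt form of the equation. We refer to \cite{Kal} for a recent survey.

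In the whole space, the linear equation was analysed by Pellicer and Said-Houari \cite{PS}. Racke and Said-Houari \cite{RS} solved \eqref{JMGT} globally for small $u_0,u_1\in H^{7/2+}$ and $u_2\in H^{5/2+}$; see also \cite{SH1}, and \cite{Chen} for rough complex-valued data with restricted Fourier support. Said-Houari \cite{SH} then reached $u_0,u_1\in B^{7/2}_{2,1}$, $u_2\in B^{5/2}_{2,1}$. His stated aim was global existence in the largest possible space, and he motivated it by highly oscillating data, which are best measured in $B^s_{p,q}$ with $p$ large. His theorem, however, concerns $p=2$.

There is a reason for this restriction. At high frequencies \eqref{JMGT} behaves like $\Box u=Q(\partial u)$, where $Q$ is a quadratic form without null structure. The linear flow is unbounded on $L^p$ for $p\ne2$, and it loses a full derivative in H\"older spaces. For this wave equation, local well-posedness holds for $\partial u(0)\in H^s$, $s>1$ (Ponce and Sideris \cite{PoS}), and fails in general for $s\le1$ (Lindblad \cite{Lin}). One can go lower for radial data \cite{HJLW}, for data in Fourier--Lebesgue spaces (Gr\"unrock \cite{Gru}), and for random data (Bringmann \cite{Bri}). Data in $L^p$-based spaces have been treated for power nonlinearities by Rozendaal and Schippa \cite{RoS}. We know of no result for arbitrary data $\partial u(0)\in C^s$ with $s<1$, even locally in time.

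In this paper we determine how few derivatives suffice. Small data with $\partial u(0)\in L^2\cap C^s$ give global solutions if $s>1/2$. If $s<1/2$, arbitrarily small smooth data can blow up.

The existence proof uses no pointwise bound on the solution, which may well be unbounded. We split the solution into angular sectors, as in Seeger, Sogge and Stein \cite{SSS} and Smith \cite{Smith}, and according to the distance to the light cone, as in the $X^{s,b}$ method \cite{KM}. Each piece is measured by its mean square over boxes lying in null hyperplanes. The use of null hyperplanes is inspired by Tataru's null frame spaces \cite{Tat}. The main new point is that a suitable family of such averages is finite for H\"older data and is reproduced by the nonlinearity exactly when $s>1/2$.

The obstruction at $s=1/2$ differs from Lindblad's, in which one wave packet acts on itself. We take an incoming wave of frequency $M$ and amplitude $a$ whose focus moves along a null ray. It is a version of Brittingham's focus wave mode \cite{Brit}. Its quadratic self-interaction creates a non-oscillating field of size $a^2M$ on the ray. A much thinner pulse travelling on the ray is then amplified by a factor $\exp(ca^2M)$, which is enormous if $a=M^{-s}$ with $s<1/2$. To control the unstable background we build a very accurate approximate solution, in the spirit of Grenier \cite{Gre}. We conclude with an exponential test function, as in \cite{YZ}.

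The paper is organized as follows. In Section \ref{S2} we rewrite the equation and define our norms. Section \ref{S3} states and discusses the main results. Section \ref{S4} contains the bilinear estimates. Section \ref{S5} treats the linear equation and completes the proof of global existence. Section \ref{S6} is devoted to blow-up. Two technical lemmas are proved in Appendix \ref{App}.

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. We write $f\ll g$ if $Cf\le g$ for a sufficiently large constant $C$. Further, $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, $\jb{x}=(1+|x|^2)^{1/2}$, $C^s=B^s_{\infty,\infty}(\R^3)$ and $H^\infty=\bigcap_mH^m$. The variable dual to $(t,x)$ is $\zeta=(\sigma,\xi)$. The \emph{spectrum} of a function is the support of its Fourier transform. We set
\[
\mm(\zeta)=|\xi|^2-\sigma^2,\qquad d(\zeta)=\big||\sigma|-|\xi|\big|.
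\]
Up to Section \ref{S5}, the letters $M,N,\lambda,\Lambda$ denote numbers in $\{1,2,4,\dots\}$.

\section{Preliminaries}\label{S2}

After the change of variables $(t,x)\mapsto(\tau t,\sqrt{\tau\beta}\,x)$, the equation becomes
\begin{equation}\label{eq}
u_{ttt}+u_{tt}-\nu\Delta u-\Delta u_t=\partial_tQ(\partial u),\qquad \nu=\tau c^2/\beta\in(0,1).
\end{equation}
Here $Q(v)=Q(v,v)$ and $Q(v,w)=v\cdot\operatorname{diag}(k_1,k_2,k_2,k_2)w$, with $k_1,k_2>0$. We put $\delta=1-\nu$ and $u_*=u_2-Q(u_1,\nabla u_0)$. The data are measured by
\[
\|(u_0,u_1,u_2)\|_{\cD^s}=\|(u_1,\nabla u_0)\|_{L^2\cap C^s}+\|u_2\|_{H^{-1}\cap C^{s-1}} .
\]
With $f_0=(1-\Delta)^{-1}u_*$ we have $u_*=f_0-\operatorname{div}\nabla f_0$. For $0<s<1$, the vector $D=(u_1,\nabla u_0,f_0,\nabla f_0)$ belongs to $L^2\cap C^s$ and depends polynomially on the data in $\cD^s$.

The characteristic polynomial of \eqref{eq} is
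\[
\cP(z,\xi)=z^3+z^2+(z+\nu)|\xi|^2=(z+\nu)(z^2+|\xi|^2)+\delta z^2 .
\]
Taking the Laplace transform in $t$, we find that $v=\partial u$ solves
\begin{equation}\label{int}
v(t)=G(t)D+\int_0^tE(t-t')Q(v(t'))\,dt'.
\end{equation}
The Fourier multipliers $G$ and $E$ have Laplace transforms $\Pi/\cP$ and $K=z(z,i\xi)/\cP$, where
\[
\Pi\hat D=\Big(\nu i\xi\cdot\widehat{\nabla u_0}+z(z+1)\hat u_1+z\hat u_*,\ \ (z^2+z+|\xi|^2)\widehat{\nabla u_0}+i\xi\big((z+1)\hat u_1+\hat u_*\big)\Big).
\]
Thus $\Pi(z,\xi)$ is a matrix polynomial of degree two with $\Pi(0,0)=0$. By a \emph{solution} we mean a function $u$ with $\partial u\in C([0,T);L^2)$ satisfying \eqref{int} and $u(0)=u_0$.

For $\xi\ne0$ the roots of $\cP$ have negative real parts, by the Routh--Hurwitz criterion. They behave as follows (compare \cite{PS}):
\[
\begin{array}{lll}
-1+O(|\xi|^2),&\pm i\sqrt\nu|\xi|+O(|\xi|^2)&\text{as }\xi\to0,\\[2pt]
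-\nu+O(|\xi|^{-2}),&\pm i|\xi|-\delta/2+O(|\xi|^{-1})&\text{as }|\xi|\to\infty.
\end{array}
\]
By residues, $G(t)$ and $E(t)$ are bounded on every $H^m$, uniformly for $t\ge0$, and tend strongly to zero as $t\to\infty$. Hence data with $\nabla u_0,u_1,u_2\in H^\infty$ have a unique smooth maximal solution on some interval $[0,T^*)$. We call it the \emph{classical solution}. The tame product estimate shows that $\int_0^{T^*}\|\partial u\|_{L^\infty}dt=\infty$ if $T^*<\infty$. For classical solutions, \eqref{eq} is equivalent to
\begin{equation}\label{mem}
\begin{gathered}
\Box u=Q(\partial u)-\delta u_t+Z,\qquad Z_t+\nu Z=-\nu\big(Q(\partial u)-\delta u_t\big),\\
Z(0)=u_*-\Delta u_0+\delta u_1 .
\end{gathered}
\end{equation}
The usual energy estimate on cones, applied to \eqref{mem}, shows that the speed of propagation is at most one.

We next decompose functions on $\R^{1+3}$. Fix a smooth even $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. Put $\varphi_1=\chi$ and $\varphi_N(r)=\chi(r/N)-\chi(2r/N)$ for $N\ge2$. Define
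\[
\hat v_N=\varphi_N(|\zeta|)\hat v,\qquad \hat v_{N,\lambda}=\varphi_\lambda\big(\mm/(4N)\big)\hat v_N\quad(\lambda\le N).
\]
Then $v_N=\sum_\lambda v_{N,\lambda}$, and $\jb{d}\approx\lambda$ on the spectrum of $v_{N,\lambda}$. For $\omega\in\mathbb S^2$ we set
\begin{equation}\label{null}
e=e_\omega=\xi+\sigma\omega,\qquad \ell=\ell_\omega=\omega\cdot e,\qquad\text{so that}\qquad \mm=|e|^2-2\sigma\ell .
\end{equation}
Let $P^\omega_\mu$ be the multiplier $\chi(|e_\omega|/\mu)$. It is the convolution with a measure whose mass does not depend on $\mu$ or $\omega$. Put $\mu_{N,\lambda}=100\sqrt{N\lambda}$. If $|e|\ll|\zeta|$, then $|\sigma|\approx|\zeta|$. So \eqref{null} gives, for $\mu\ge N^{1/2}$,
\begin{equation}\label{spec}
|e|\lesssim\mu,\qquad|\ell|\lesssim\lambda+\mu^2/N\qquad\text{on the spectrum of }P^\omega_\mu v_{N,\lambda}.
\end{equation}
For $\mu\approx\sqrt{N\lambda}$, the symbol of $v\mapsto P^\omega_\mu v_{N,\lambda}$ is a uniformly smooth, compactly supported function of
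\begin{equation}\label{coord}
\sigma/N,\qquad (e-\ell\omega)/\sqrt{N\lambda},\qquad \ell/\lambda .
\end{equation}
Hence this operator has a kernel bounded in $L^1$ whenever $\mu\lesssim\sqrt{N\lambda}$.

For $\kappa\ge1$ and $0<\theta\lesssim1$, consider the box and the \emph{box norm}
\[
\mathrm B(\omega,\kappa,\theta)=\big\{x\in\R^3:\ |x-(\omega\cdot x)\omega|\le\kappa^{-1},\ |\omega\cdot x|\le(\kappa\theta)^{-1}\big\},
\]
\[
[g]_{\omega,\kappa,\theta}=\sup_{t_0,x_0}\Big(\frac1{|\mathrm B|}\int_{\mathrm B}|g(t_0+\omega\cdot x,\,x_0+x)|^2dx\Big)^{1/2}.
\]
The average is taken in a null hyperplane, on which the frequency $\zeta$ appears as $e_\omega(\zeta)$. The basic properties of these norms are listed in Lemma \ref{Lbox}.

Fix $s\in(\frac12,1)$ and put $\eta=s-\frac12$, $b=\frac12-\frac\eta4$. We define $\|v\|_{\cS}$ as the least constant $C_v$ such that
\begin{equation}\label{S}
[P^\omega_\mu v_{N,\lambda}]_{\omega',\kappa,\theta}\le C_v\,N^{-s}\lambda^{-1/2}\,\frac{\mu\kappa}{N},\qquad\text{where }\theta=\frac\mu N+|\omega-\omega'|,
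\end{equation}
for all $N,\lambda,\omega$, all $\kappa\ge N^{1/2}$, and all $(\mu,\omega')$ of one of the two types
\begin{enumerate}[label=(\Roman*)]
\item $\omega'=\omega$ and $\max(\lambda,N^{1/2})\le\mu\le\mu_{N,\lambda}$;
\item $\omega'$ is arbitrary and $\mu=\mu_{N,\lambda}$.
\end{enumerate}
The norm $\|\cdot\|_{\cN}$, used for the nonlinearity, is defined in the same way with $\lambda^{1/2}$ in place of $\lambda^{-1/2}$. For $\gamma\ge1$ and $r\in\R$ we set $\|v\|_{X^r_\gamma}=\|(\gamma+d)^r\hat v\|_{L^2}$, and $X^r=X^r_1$.

Finally, fix a large constant $C_1=C_1(\nu)$. Let $v^\sharp$ be the sum of the $v_{N,\lambda}$ with $\lambda\le N/C_1$, and let $v^\flat=v-v^\sharp$. Our solution space is the Banach space $\cY$ with norm
\[
\|v\|_{\cY}=\|v\|_{\cS}+\|v^\sharp\|_{X^b}+\|v^\flat\|_{L^4(\R^{1+3})}.
\]

\section{Main results}\label{S3}

Our first theorem gives global existence, and the second shows that its regularity assumption is sharp.

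\begin{theorem}\label{T1}
Assume that $0<\tau c^2<\beta$ and $\frac12<s<1$. There is $\varepsilon_0>0$ such that, if
\[
\|(u_0,u_1,u_2)\|_{\cD^s}\le\varepsilon_0,
\]
then \eqref{JMGT} has a global solution with $\partial u\in C([0,\infty);L^2)$ and
\[
\sup_{t\ge0}\|\partial u(t)\|_{L^2}\lesssim\|(u_0,u_1,u_2)\|_{\cD^s},\qquad\lim_{t\to\infty}\|\partial u(t)\|_{L^2}=0 .
\]
The map from the data to $\partial u$ is Lipschitz from $\cD^s$ to $L^\infty(0,\infty;L^2)$. If in addition $\nabla u_0,u_1,u_2\in H^\infty$, then $u$ is the classical solution, so that $T^*=\infty$. In general, $u$ is the unique limit of the classical solutions with mollified data.
\end{theorem}

\begin{theorem}\label{T2}
Assume that $0<\tau c^2<\beta$, $s<\frac12$ and $T>0$. There is a ball $\mathrm B_0\subset\R^3$ such that, for every $\varepsilon>0$, one can find $u_0,u_1,u_2\in C_c^\infty(\mathrm B_0)$ with $\|(u_0,u_1,u_2)\|_{\cD^s}\le\varepsilon$ whose classical solution satisfies
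\[
T^*\le T,\qquad\int_0^{T^*}\|\partial u(t)\|_{L^\infty}\,dt=\infty .
\]
\end{theorem}

\subsection{Discussion of the main results}
\begin{enumerate}[label=\arabic*.]
\item Since $B^{5/2}_{2,1}\hookrightarrow L^2\cap C^s$, the smallness condition of \cite{SH} implies ours. Consider the oscillating data $u_0=u_2=0$, $u_1=\varepsilon^r\cos(x_1/\varepsilon)\phi(x)$, with $0\neq\phi\in C_c^\infty$ and $\varepsilon\to0$. They are covered by \cite{SH} only if $r\ge7/2$, and by Theorem \ref{T1} for every $r>1/2$. For $r<1$ their $H^1$ norm tends to infinity.
\item The data in Theorem \ref{T2} have a fixed compact support. They can therefore be made small in $B^s_{p,q}$ (in $B^{s-1}_{p,q}$ for $u_2$) for any $s<1/2$ and any $p,q$, with any spatial weight. In the other direction, $B^s_{p,q}\hookrightarrow C^{s-3/p}$. So, for data of small energy, $1/2$ is the infimum of the admissible smoothness indices over all Besov spaces.
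\item Theorem \ref{T1} holds for any real $k_1,k_2$, with the same proof. The bilinear estimates of Section \ref{S4} involve only the light cone, and not the damping.
\item We do not settle the endpoint $s=1/2$. We also do not prove decay rates like those of \cite{SH} in our class of data.
\end{enumerate}

\section{Bilinear estimates}\label{S4}

The following proposition is the core of the proof of Theorem \ref{T1}.

\begin{proposition}\label{Pbil}
For all $\gamma\ge1$,
\begin{align}
\|fg\|_{\cN}&\lesssim\|f\|_{\cS}\|g\|_{\cS},\label{bil1}\\
\|fg\|_{X_\gamma^{-b}}&\lesssim\gamma^{-b}\|f\|_{\cS}\|g\|_{X^b_\gamma}.\label{bil2}
\end{align}
\end{proposition}

We prove it through three lemmas. The first extends \eqref{S} to wide sectors, using orthogonality on null hyperplanes.

\begin{lemma}\label{Lwide}
Let $\|v\|_{\cS}\le1$, $\sqrt{N\lambda}\le\mu\lesssim N$, $\kappa\ge N^{1/2}$ and $\theta\lesssim\mu/N+|\omega-\omega'|$. Then
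\[
\|P^\omega_\mu v_{N,\lambda}\|_{L^\infty}\lesssim N^{-s}\lambda^{-1/2}\frac{\mu^2}N,\qquad
[P^\omega_\mu v_{N,\lambda}]_{\omega',\kappa,\theta}\lesssim N^{-s}\lambda^{-1/2}\frac\mu N\min(\kappa,\mu).
\]
\end{lemma}

\begin{proof}
Put $\alpha=(\lambda/N)^{1/2}$. If $\alpha\ge1/30$, then $P^\omega_{\mu_{N,\lambda}}v_{N,\lambda}=v_{N,\lambda}$, and the claim follows from (II) and Lemma \ref{Lbox}.

Otherwise $|\sigma|\approx|\xi|\approx N$ on the spectrum. Take a smooth partition of unity in the variable $-\operatorname{sgn}(\sigma)\xi/|\xi|$, subordinate to caps of radius $2\alpha$ around a maximal $\alpha$-separated set $\{\omega_j\}$. It gives $P^\omega_\mu v_{N,\lambda}=\sum_jg_j$, where only indices with $|\omega_j-\omega|\lesssim\mu/N$ occur. The angular cutoffs are smooth in the variables \eqref{coord}. So $g_j$ is the convolution of $P^{\omega_j}_{\mu_{N,\lambda}}v_{N,\lambda}$ with a measure of mass $O(1)$. By (II) and Lemma \ref{Lbox}(iii),
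\begin{equation}\label{gj}
\|g_j\|_{L^\infty}\lesssim N^{-s}\lambda^{1/2},\qquad[g_j]_{\omega',\kappa,\vartheta}\lesssim N^{-s}\lambda^{-1/2}\alpha\min(\kappa,N\alpha),
\end{equation}
where $\vartheta\approx\alpha+|\omega_j-\omega'|$. There are $O(\mu^2/(N\lambda))$ indices, so the $L^\infty$ bound follows. It remains to prove the box bound with $\kappa$ in place of $\min(\kappa,\mu)$.

Group the indices according to the dyadic size of $\vartheta$. A group has $n_\vartheta\lesssim\alpha^{-2}\min(\vartheta,\mu/N)^2$ elements. Restrict its members to a hyperplane $t=t_0+\omega'\cdot x$, and write $e=e_{\omega'}$, $\ell=\ell_{\omega'}$. Multiply them by a Schwartz function adapted to a translate of $\mathrm B(\omega',\kappa,\vartheta)$, of modulus at least one there, with spectrum in $\{|e|\lesssim\kappa,\ |\ell|\lesssim\kappa\vartheta\}$.

We claim that the spectra of the products overlap at most $O((1+\kappa/(N\alpha))^2)$ times. If $\vartheta\lesssim\alpha$ or $\kappa\gtrsim N\vartheta$, this follows from the bound on $n_\vartheta$. Otherwise, on the spectrum of $g_j$ we have
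\[
\xi=-\sigma\omega_j+O(N\alpha),\qquad|e|\approx N\vartheta,\qquad|\ell|\lesssim N\vartheta^2 .
\]
By \eqref{null},
\[
\omega'-\frac{2\ell e}{|e|^2}=-\frac\xi\sigma+\frac{\mm\,e}{\sigma|e|^2}=\omega_j+O(\alpha).
\]
The left side is a function of $e$ alone. It changes by $O(\kappa/N)$ when $e$ changes by $O(\kappa)$ and $\ell$ by $O(\kappa\vartheta)$. This proves the claim.

By Plancherel's theorem and \eqref{gj}, the sum over the group has $[\cdot]_{\omega',\kappa,\vartheta}$ norm at most a constant times
\[
n_\vartheta^{1/2}\Big(1+\frac\kappa{N\alpha}\Big)N^{-s}\lambda^{-1/2}\alpha\min(\kappa,N\alpha)\lesssim N^{-s}\lambda^{-1/2}\kappa\min(\vartheta,\mu/N).
\]
By Lemma \ref{Lbox}(ii) we may assume $\theta=\mu/N+|\omega-\omega'|$, and replacing $\vartheta$ by $\theta$ in the box costs a factor $(\theta/\vartheta)^{1/2}$. If $|\omega-\omega'|\gg\mu/N$, only $\vartheta\approx\theta$ occurs. If not, then $\theta\approx\mu/N$ and $\sum_{\vartheta\lesssim\theta}\vartheta(\theta/\vartheta)^{1/2}\lesssim\mu/N$.
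\end{proof}

Taking $\mu=3N$ we obtain
\begin{equation}\label{conseq}
\|v_{N,\lambda}\|_{L^\infty}\lesssim N^{1-s}\lambda^{-1/2}\|v\|_{\cS},\quad\|v^\flat\|_{L^\infty}\lesssim\|v\|_{\cS},\quad[v_N]_{\omega,\sqrt N,1}\lesssim N^{-\eta}\|v\|_{\cS}.
\end{equation}
In particular $\sum v_N$ converges in $L^2$ on unit balls, uniformly in their position. Products may therefore be expanded in dyadic pieces.

\subsection{Frequency-localized estimates}
Fix $M\le8N$, a pair $N_0,\lambda_0$, a direction $\omega$, and $\mu_0$ with $\max(\lambda_0,N_0^{1/2})\le\mu_0\le\mu_{N_0,\lambda_0}$. Put
\[
\sT F=P^\omega_{\mu_0}F_{N_0,\lambda_0},\qquad\alpha=(\lambda_0/N_0)^{1/2},\qquad m=\min(M,N_0).
\]
If $\sT(f_Mg_N)\ne0$, we are in one of two cases:
\[
\text{Case 1: }M\ll N\approx N_0;\qquad\qquad\text{Case 2: }M\approx N\gtrsim N_0 .
\]
In both cases $m\approx MN_0/N$. For $\Lambda\le16M$ we write $\theta=(\Lambda/M)^{1/2}$ and
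\[
f^{\le\Lambda}=\sum_{\lambda_1\le\Lambda}P^\omega_{M\theta}f_{M,\lambda_1},\qquad\text{so that}\quad f^{\le16M}=f_M .
\]
Let $\Lambda_*$ be the largest $\Lambda\le16M$ with $m\theta^2\le C_2\lambda_0$, where $C_2$ is a large constant. Then
\[
f_M=f^{\le\Lambda_*}+\sum_{\Lambda>\Lambda_*}\big(f^{\le\Lambda}-f^{\le\Lambda/2}\big).
\]
We call the first summand the \emph{core} and the others \emph{shells}. There are $O(\log2M)$ shells. In Case 1 we have $\Lambda_*\lesssim\lambda_0$. In Case 2 the core has $\theta\approx\alpha$.

Each summand is a sum over $\lambda_1\le\Lambda$ of \emph{elementary terms} $\phi$, one for each $f_{M,\lambda_1}$. Let $\zeta_0=\zeta_1+\zeta_2$ be frequencies contributing to $\sT(\phi\,g_{N,\lambda_2})$, with $\zeta_1$ in the spectrum of $\phi$. We attach the same subscripts to $\sigma,e,\ell,\mm$. By \eqref{spec},
\[
|e_0|\lesssim\mu_0\lesssim N_0\alpha,\qquad|\ell_0|\lesssim\lambda_0,\qquad|e_1|\lesssim M\theta,\qquad|\ell_1|\lesssim\Lambda .
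\]
By \eqref{null}, it follows that only $\lambda_2\lesssim\max(\lambda_0,\Lambda)$ contribute. Moreover, $g_{N,\lambda_2}$ may be replaced by $P^\omega_\mu g_{N,\lambda_2}$, where $\mu=C\max(\mu_0,M\theta)$. If $C$ is large, then
\begin{equation}\label{mu}
\max(\lambda_2,N^{1/2})\le\mu\lesssim N,\qquad\mu/N\gtrsim\mu_0/N_0,
\end{equation}
and also
\begin{equation}\label{mucore}
\mu\ge\sqrt{N\lambda_2}\qquad\text{for the core, if }\mu_0=\mu_{N_0,\lambda_0}.
\end{equation}

The next lemma says that the shells are non-resonant.

\begin{lemma}\label{Lres}
If $\phi$ belongs to a shell and $\sT(\phi\,g_{N,\lambda_2})\ne0$, then $\max(\lambda_1,\lambda_2)\gtrsim m\theta^2$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_1\ll m\theta^2\le\Lambda$. Then $\phi=(P^\omega_{M\theta}-P^\omega_{M\theta/\sqrt2})f_{M,\lambda_1}$. Hence $|e_1|^2\ge M\Lambda/2$, and \eqref{null} gives $|\ell_1|\gtrsim\Lambda$.

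In Case 1 we have $m\theta^2=\Lambda\gg\lambda_0$, so $|\ell_2|\gtrsim\Lambda$. Also $|e_2|^2\lesssim N\lambda_0+M\Lambda\ll N\Lambda$, and therefore $|\sigma_2|\approx N$. By \eqref{null}, $|\mm_2|\gtrsim N\Lambda$. This means $\lambda_2\gtrsim\Lambda$.

In Case 2 we have $\alpha\ll\theta\le4$, so $|\sigma_0|\approx N_0$. From \eqref{null},
\[
\mm_1-\mm_2=(e_1-e_2)\cdot e_0-2\sigma_0\ell_1+2\sigma_2\ell_0 .
\]
The middle term has size at least $cMN_0\theta^2$, while the other two are $O(MN_0\theta\alpha)$. Since $|\mm_1|\ll MN_0\theta^2$, we get $\lambda_2\gtrsim N_0\theta^2$.
\end{proof}

\begin{lemma}\label{Lterm}
Let $\|f\|_{\cS}\le1$, and let $\|\cdot\|$ be the norm of $L^2(\R^{1+3})$ or any box norm. For every elementary term,
\[
\|\sT(\phi\,g_{N,\lambda_2})\|\lesssim M^{-\eta}\Big(\frac{m\theta^2}{\lambda_1}\Big)^{1/2}\,\frac{\mu_0/N_0}{\mu/N}\,\|P^\omega_\mu g_{N,\lambda_2}\| .
\]
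\end{lemma}

\begin{proof}
Take $\kappa=\max(\mu_0,\lambda_0/\theta,M^{1/2})$. The symbol of $\sT$ is supported in $\{|e|\lesssim\kappa,\ |\ell|\lesssim\kappa\theta\}$. By Lemma \ref{Lbox}(iv) it suffices to bound $[\phi]_{\omega,\kappa,\theta}$. Lemma \ref{Lwide} gives
\[
[\phi]_{\omega,\kappa,\theta}\lesssim M^{-s}\lambda_1^{-1/2}\,\theta\min(\kappa,M\theta).
\]
Since $\mu_0\le\kappa$, we have $\mu\min(\kappa,M\theta)\lesssim\kappa M\theta$. Since $\mu_0\ge\max(\lambda_0,m^{1/2})$, we have $\theta\kappa\lesssim\mu_0(M/m)^{1/2}$. Therefore
\[
\theta\min(\kappa,M\theta)\,\frac{\mu N_0}{\mu_0N}\lesssim\frac{\theta\kappa}{\mu_0}\cdot\theta\,\frac{MN_0}N\lesssim(Mm)^{1/2}\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pbil}]
We start with \eqref{bil1}. Let $\|f\|_{\cS}=\|g\|_{\cS}=1$. By symmetry it suffices to treat the terms $f_Mg_N$ with $M\le N$.

Consider first a box of type (I), with parameters $(\omega,\kappa_0,\mu_0/N_0)$. Let $\kappa_1=\max(\kappa_0,N^{1/2})\lesssim(N/N_0)^{1/2}\kappa_0$. By \eqref{mu}, a fixed dilate of this box contains $\mathrm B(\omega,\kappa_1,\mu/N)$. We use (I) if $\mu\le\mu_{N,\lambda_2}$, and Lemma \ref{Lwide} otherwise. As $s>1/2$, we obtain
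\begin{equation}\label{gbox}
[P^\omega_\mu g_{N,\lambda_2}]_{\omega,\kappa_0,\mu_0/N_0}\lesssim N^{-s}\lambda_2^{-1/2}\frac\mu N\kappa_1\lesssim N_0^{-s}\lambda_2^{-1/2}\frac\mu N\kappa_0 .
\end{equation}
By Lemma \ref{Lterm}, each elementary term contributes at most a constant times
\[
M^{-\eta}\Big(\frac{m\theta^2}{\lambda_1\lambda_2}\Big)^{1/2}\,\Theta,\qquad\Theta=N_0^{-s}\frac{\mu_0\kappa_0}{N_0}.
\]
We sum in $\lambda_1$ and $\lambda_2$. The core has $m\theta^2\lesssim\lambda_0$, so it contributes $O(M^{-\eta}\lambda_0^{1/2}\Theta)$. By Lemma \ref{Lres}, each shell contributes $O(M^{-\eta}\Theta)$.

Now consider type (II), so that $\mu_0=\mu_{N_0,\lambda_0}$ and $\omega'$ is arbitrary. For the core, \eqref{mucore} and Lemma \ref{Lwide} show that \eqref{gbox} holds for the new box. So the previous bound is unchanged. For a shell, apply the type (I) bound with $\kappa_0=\mu_0$, and then Lemma \ref{Lbox}(iii). This bounds its contribution in $L^\infty$ by $CM^{-\eta}N_0^{-s}\lambda_0$. That is $O(M^{-\eta}\lambda_0^{1/2}\Theta)$ for every $\kappa_0\ge N_0^{1/2}$.

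In all cases the bound for $\sT(f_Mg_N)$ is $CM^{-\eta}\log(2M)\lambda_0^{1/2}\Theta$. For fixed $M$ and $N_0$ only $O(1)$ values of $N$ occur. Summing in $M$ proves \eqref{bil1}.

We turn to \eqref{bil2}, with $\|f\|_{\cS}=1$. Take $\mu_0=\mu_{N_0,\lambda_0}$, and let $\omega$ run through a maximal $\alpha$-separated set. Counting overlaps gives
\[
\|F_{N_0,\lambda_0}\|_{L^2}^2\lesssim\sum_\omega\|\sT F\|_{L^2}^2,\qquad
\sum_\omega\|P^\omega_\mu g_{N,\lambda_2}\|_{L^2}^2\lesssim\Big(\frac{\mu}{N\alpha}\Big)^2\|g_{N,\lambda_2}\|_{L^2}^2 .
\]
Since $\mu_0/N_0\approx\alpha$, Lemma \ref{Lterm} shows that each elementary term contributes $CM^{-\eta}(m\theta^2/\lambda_1)^{1/2}\|g_{N,\lambda_2}\|_{L^2}$. We always have $m\theta^2\lesssim M$. By the definition of the core and Lemma \ref{Lres}, we also have $m\theta^2\lesssim\lambda_0+\lambda_1+\lambda_2$. More precisely, for each summand of $f_M$, either $m\theta^2\lesssim\lambda_0+\lambda_2$, or only $\lambda_1\gtrsim m\theta^2$ contribute. Hence
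\[
\|(f_Mg_{N,\lambda_2})_{N_0,\lambda_0}\|_{L^2}\lesssim M^{-\eta}\log(2M)\min(\lambda_0+\lambda_2,M)^{1/2}\|g_{N,\lambda_2}\|_{L^2}.
\]
Let $\Sigma_{N,\lambda}$ be the support of the symbol of $v\mapsto v_{N,\lambda}$. It follows that
\[
\Big|\int f_M\,g_{N,\lambda_2}\,h_{N_0,\lambda_0}\,dx\,dt\Big|\lesssim M^{-\eta/3}(\lambda_0+\lambda_2)^{\frac12-\frac\eta2}\|\hat g\|_{L^2(\Sigma_{N,\lambda_2})}\|\hat h\|_{L^2(\Sigma_{N_0,\lambda_0})}.
\]
This estimate is symmetric in $g$ and $h$, and the integral vanishes unless $M\le8\max(N,N_0)$. So it holds for all $M,N,N_0$. Now
\[
(\lambda_0+\lambda_2)^{\frac12-\frac\eta2}(\gamma+\lambda_0)^{-b}(\gamma+\lambda_2)^{-b}\lesssim\gamma^{-b}(\lambda_0+\lambda_2)^{-\eta/4},
\]
which is summable in $\lambda_0$ and $\lambda_2$. Moreover, either $N\approx N_0$ or $M\approx\max(N,N_0)$. Schur's test in $N,N_0$ and duality now give \eqref{bil2}.
\end{proof}

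\section{Estimates of the linear equation}\label{S5}

Let $\cK$ be the multiplier $K(i\sigma,\xi)$, that is, the convolution in time with $\one_{t>0}E(t)$. We extend the linear solution continuously to negative times by
\[
v^{\ext}(t)=G(t)D\quad(t\ge0),\qquad v^{\ext}(t)=e^t(u_1,\nabla u_0)\quad(t<0),
\]
and we put $F^{\ext}=\one_{t<0}Q(v^{\ext})$. Below, $C_0(\R;L^2)$ denotes the continuous $L^2$-valued functions which vanish at infinity.

\begin{proposition}\label{Plin}
We have
\begin{gather}
\|\cK F\|_{\cY}+\|\cK F\|_{C_0(\R;L^2)}\lesssim\|F\|_{\cN\cap X^{-b}},\label{lin1}\\
\|v^{\ext}\|_{\cY}\lesssim\|D\|_{L^2\cap C^s},\qquad\|F^{\ext}\|_{\cN\cap X^{-b}}\lesssim\|D\|^2_{L^2\cap C^s}.\label{lin2}
\end{gather}
\end{proposition}

\begin{proof}
Let $z=i\sigma$ and normalize $\|D\|_{L^2\cap C^s}=1$. We have
\[
\cP=(z+\nu)\mm+\delta z^2=\nu|\xi|^2-\sigma^2+i\sigma\mm,\qquad
\hat v^{\ext}=\Big(\frac\Pi\cP+\frac{\Pi_\infty}{1-z}\Big)\hat D,
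\]
where $\Pi_\infty$ is the coefficient of $z^2$ in $\Pi$. We consider three regions.

\smallskip\noindent\emph{Low frequencies: $N=1$.} Here $|\cP|\gtrsim|\zeta|\,w$, where $w=\big|\sqrt\nu|\xi|-|\sigma|\big|+|\zeta|^2$. So $|K|\lesssim|\zeta|/w$ and $|\Pi/\cP|\lesssim1/w$. Integrating over $|\zeta|\le2$ for fixed $\xi$, we find
\[
\int|K|^2d\sigma\lesssim1,\qquad\int|K|^4d\sigma\lesssim|\xi|^{-2},\qquad\int|\Pi/\cP|^{4/3}d\sigma\lesssim|\xi|^{-2/3}.
\]
The first bound puts $(\cK F)_1$ in $C_0(\R;L^2)$. Since $|\xi|^{-2}$ is locally integrable, the other two, with the H\"older and Hausdorff--Young inequalities, put $(\cK F)_1$ and $v^{\ext}_1$ in $L^4$. Both functions have bounded spectrum, so they are bounded. This gives \eqref{S} for $N=1$.

\smallskip\noindent\emph{Near the cone: $\lambda\le N/C_1$.} Here $|\sigma|\approx|\xi|\approx N$ and $|\cP|\approx N^2\lambda$. On the relevant supports, $\lambda K$, $\lambda\Pi/\cP$ and $\lambda/(1-z)$ are uniformly smooth in the variables \eqref{coord}. So $\cK$ acts on $P^\omega_\mu F_{N,\lambda}$, $\mu\le\mu_{N,\lambda}$, as a convolution of mass $O(1/\lambda)$. This gives \eqref{S} for $\cK F$.

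Next, $P^\omega_{2\mu_{N,\lambda}}v^{\ext}_{N,\lambda}$ is the spatial convolution of the part of $D$ at frequency $\approx N$ with a kernel $k(t,\cdot)$ satisfying $\|k(t)\|_{L^1}\lesssim\jb{\lambda t}^{-2}$. For $\lambda\le\mu\le\mu_{N,\lambda}$ it follows that
\[
|P^\omega_\mu v^{\ext}_{N,\lambda}(t,x)|\lesssim N^{-s}\jb{\lambda t}^{-2}.
\]
This implies (II). A box of type (I) spans a time interval of length $2N/(\mu\kappa)$, and $\mu\kappa\ge N$. Averaging over it gains the factor $(\mu\kappa/(N\lambda))^{1/2}\le\lambda^{-1/2}\mu\kappa/N$, which proves (I).

\smallskip\noindent\emph{Away from the cone: $N\ge2$ and $\lambda>N/C_1$.} For bounded $N$ all symbols are smooth, so let $N$ be large. Then $|\mm|\approx N^2$ and
\[
\frac1\cP=\frac1{\mm\,(z+\nu)}\Big(1+\delta\,\frac z\mm\cdot\frac z{z+\nu}\Big)^{-1}.
\]
The factor $z/(z+\nu)$ is the Fourier transform of a finite measure. After localization to this region, $z/\mm$ has a kernel of mass $O(1/N)$. By a Neumann series, the last factor has mass $O(1)$. Hence $K$ has mass $O(1/N)$, and \eqref{S} holds for $\cK F$.

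For $v^{\ext}$ it suffices to show that $\|v^{\ext}_{N,\lambda}\|_{L^\infty}\lesssim N^{-s}$. Split $D=D'+D''$ smoothly at the frequency $N/C$, with $C$ large, so that
\[
\|D'\|_{W^{1,\infty}}\lesssim N^{1-s},\qquad\|D''\|_{L^\infty}\lesssim N^{-s}.
\]
The function $(z+\nu)^{-1}\hat D''$ is the transform of $\one_{t>0}e^{-\nu t}D''$, and $(1-z)^{-1}\hat D''$ that of $\one_{t<0}e^tD''$. So the factorization of $1/\cP$ gives the bound for $D''$. For $D'$ we have $|\sigma|\approx N$. The cubic polynomial $(1-z)\Pi+\cP\Pi_\infty$ has no $z^3$ term. Thus the multiplier has the form $q_0(\zeta)+\xi\cdot q(\zeta)$, with symbols $q_0,q$ of order $-2$. The contribution of $D'$ is therefore $O(N^{-1}\|D'\|_{W^{1,\infty}})=O(N^{-s})$.

\smallskip
In the last two regions $|K|\lesssim\jb d^{-1}$. So there $\cK$ maps $X^{-b}$ into $X^{1-b}$, which embeds in $X^b\cap C_0(\R;L^2)$. The multiplier of $v^{\ext}$ is $O(\jb d^{-1})$ near the cone and $O(\jb\sigma^{-1})$ away from it. As $b<1/2$, this gives the $X^b$ bound for $(v^{\ext})^\sharp$, and an $L^2$ bound in the third region. In that region both $\cK F$ and $v^{\ext}$ are thus in $L^2$. By \eqref{conseq} they are also bounded there, hence in $L^4$.

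Finally, $F^{\ext}=\one_{t<0}e^{2t}Q(u_1,\nabla u_0)$ belongs to $L^2$. Its pieces $P^\omega_\mu F^{\ext}_{N,\lambda}$ are $O(N^{-s})$ in $L^\infty$ near the cone, and $O(1)$ elsewhere. These bounds imply $\|F^{\ext}\|_{\cN}\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Write $vw=vw^\sharp+v^\sharp w^\flat+v^\flat w^\flat$. We apply \eqref{bil2} to the first term. The other two are in $L^2$, by \eqref{conseq} and H\"older's inequality. Together with \eqref{bil1} and \eqref{lin1}, this gives
\begin{equation}\label{main}
\|\cK Q(v,w)\|_{\cY}+\|\cK Q(v,w)\|_{C_0(\R;L^2)}\lesssim\|v\|_{\cY}\|w\|_{\cY}.
\end{equation}
By \eqref{lin2} and the contraction principle, for small data the equation
\[
v=v^{\ext}+\cK\big(Q(v)-F^{\ext}\big)
\]
has a unique small solution in $\cY$. It depends analytically on $D$, both in $\cY$ and in $C_0(\R;L^2)$.

The operator $\cK$ preserves the property of being supported in $t\ge0$. Hence all iterates starting from $v^{\ext}$ agree with $v^{\ext}$ for $t<0$, and so does $v$. Therefore $v$ solves \eqref{int}. By the form of $\Pi$ and $K$, we have $v=\partial u$ for a function $u$ with $u(0)=u_0$. This proves existence, the bounds, and Lipschitz dependence.

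Suppose that $\nabla u_0,u_1,u_2\in H^\infty$. Then $x_0\mapsto D(\cdot+x_0)$ is smooth with values in $L^2\cap C^s$. The solution map is analytic and commutes with translations, so all spatial derivatives of $v$ lie in $C_0(\R;L^2)$. Thus $u$ is the classical solution.

Lastly, fix $s'\in(\frac12,s)$ and take $\varepsilon_0$ small enough for both exponents. Mollified data converge in $\cD^{s'}$, so their classical solutions converge to $u$. \qed

\section{Blow-up below the threshold}\label{S6}

Fix $T>0$, and write $x=(x_1,x_\perp)$, $\xi=(\xi_1,\xi_\perp)$, $\mathbf e_1=(1,0,0)$ and $\ell=\sigma+\xi_1$. In this section $M\to\infty$, and
\[
a=M^{-1/2+\epsilon}
\]
with a small fixed $\epsilon>0$. Constants may depend on $T$ and $\epsilon$, but the exponents $C$ in expressions such as $M^C$ are absolute. The main task is to construct the amplifying background.

\begin{proposition}\label{Pback}
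There is a continuous, strictly increasing function $\Phi_0$ with $\Phi_0(0)=0$ such that the following holds. For every sufficiently small $\epsilon>0$ and all large $M$, equation \eqref{eq} has a classical solution $U$ on $[0,T]$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item Its data $u_0,u_1,u_*$ have spectrum in $|\xi|\approx M$, and
\[
M\|u_0\|_{L^\infty}+\|u_1\|_{L^\infty}+M^{-1}\|u_*\|_{L^\infty}\lesssim a .
\]
\item $\|\partial U\|_{W^{1,\infty}([0,T]\times\R^3)}\le M^C$.
\item Uniformly for $t\in[0,T]$,
\[
\int_0^t(k_1U_t-k_2U_{x_1})\big(t',(t'+M^{-1})\mathbf e_1\big)\,dt'=M^{2\epsilon}\big(\Phi_0(t)+o(1)\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{Pback}}
The proof has five steps.

\subsubsection*{Step 1. The data}
For $\ell'>0$ and $p\in\R^2$, put
\begin{equation}\label{par}
\xi(\ell',p)=\Big(\frac{\ell'^2-M^2|p|^2}{2\ell'},\,Mp\Big).
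\end{equation}
Then $|\xi|+\xi_1=\ell'$ and $d\xi=M^2|\xi|\ell'^{-1}d\ell'dp$. Choose nonzero real functions $\phi_1\in C_c^\infty(-1,1)$ and $\phi_2\in C_c^\infty(|p|<\frac1{10})$, with $\int\phi_1=0$ and $\phi_2\ge0$. Let $z_+(\xi)=i|\xi|-\delta/2+O(|\xi|^{-1})$ be the corresponding root of $\cP$. It is a symbol of order one for large $|\xi|$. Define
\[
u_+(t,x)=a\iint\phi_1(\ell'-M)\phi_2(p)\,e^{tz_+(\xi)+ix\cdot\xi}\,d\ell'dp,\qquad\xi=\xi(\ell',p).
\]
Let $u_0,u_1,u_*$ be the values at $t=0$ of $u_++\bar u_+$ and of its first two time derivatives. Then $G(t)D=v_++\bar v_+$, where $v_+=\partial u_+$. The spatial spectrum of $u_+$ lies in
\[
\cA=\big\{\,\big||\xi|+\xi_1-M\big|\le1,\ |\xi_\perp|\le M/10\,\big\}.
\]
On $\cA$ we have $\xi_1=(M^2-|\xi_\perp|^2)/(2M)+O(1)$.

A multiplier of order $j$ applied to $u_+(0)$ gives $aM^j\int\phi_1(\ell'-M)H(\ell')\,d\ell'$. Here $H(\ell')$ is the integral in $p$ of $e^{ix\cdot\xi(\ell',p)}$ against an amplitude which is uniformly smooth in $(\ell'/M,p)$. The phase is quadratic in $p$, with Hessian of size $M|x_1|$. The dispersive estimate in two dimensions gives
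\[
|H'(\ell')|\lesssim(M^{-1}+|x_1|)\jb{Mx_1}^{-1}\lesssim M^{-1}.
\]
Since $\int\phi_1=0$, this proves (i). Plancherel's theorem also gives $\|D\|_{L^2}\lesssim a$.

\subsubsection*{Step 2. The first two iterates}
For $t\ge0$ define
\[
v^{(1)}=v_++\bar v_+,\qquad v^{(k)}(t)=\int_0^tE(t-t')\sum_{0<j<k}Q(v^{(j)},v^{(k-j)})(t')\,dt' .
\]
The spatial spectrum of $v^{(k)}$ lies in $|\xi|\le kM$. We use these iterates for $k\le n$, where
\[
n=\lceil M^{20k_0\epsilon}\rceil,\qquad N=nM,
\]
and $k_0$ is an absolute constant fixed in Step 3. We write $f\lessapprox g$ if $f\lesssim(n\log M)^Cg$. By taking $\epsilon$ small, we may assume that $n$, $M^{4\epsilon}$ and all the factors hidden in $\lessapprox$ are at most $M^{1/1000}$.

For $z=\gamma+i\sigma$ with $\gamma>0$ we have $|z^2+|\xi|^2|\gtrsim(\gamma+d)(|z|+|\xi|)$ and $|z/(z+\nu)|\le1$. Hence there is $\gamma_0\ge1$ such that
\begin{equation}\label{Kgamma}
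|K(\gamma+i\sigma,\xi)|\lesssim(\gamma+d)^{-1}\qquad\text{for all }\gamma\ge\gamma_0 .
\end{equation}
Let $V_k$ be the space-time Fourier transform of $\one_{t>0}e^{-k\gamma_0t}v^{(k)}$. Then
\begin{equation}\label{rec}
|V_k|\lesssim\jb d^{-1}\sum_{0<j<k}|V_j|*|V_{k-j}| .
\end{equation}
We compare $V_k$ with the majorant
\[
R(\zeta)=\jb\xi^{-1}\jb d^{-1}\one_{|\xi|\le N},
\]
whose convolutions are estimated in Lemma \ref{Lconv}. All majorants below are $O(N^C\jb\sigma^{-1})$ and are supported in $|\xi|\le N$. By the Cauchy--Schwarz inequality, time frequencies above a large fixed power of $N$ contribute $O(N^{-10})$ to their convolutions. So integrals such as $\int\jb\sigma^{-1}d\sigma$ cost only a logarithm. We claim that, for $|\xi|\le N$,
\begin{equation}\label{low}
|V_1|*R\lessapprox\frac a{\jb\xi},\qquad|V_2|\lesssim a^2R,\qquad|V_2|*R\lessapprox\frac{a^2M^{2/3}}{\jb\xi}.
\end{equation}

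The part $V_+$ of $V_1$ which comes from $v_+$ satisfies
\begin{equation}\label{Vp}
|V_+|\lesssim aM^{-1}\jb{\sigma-|\xi|}^{-1}\one_{\cA}(\xi).
\end{equation}
So the first bound in \eqref{low} follows from Lemma \ref{Lconv}(iii). Complex conjugate terms are handled by the reflection $\zeta\mapsto-\zeta$, here and below.

Let $V_{++}$ and $V_{+-}$ be the parts of $V_2$ generated by $Q(v_+,v_+)$ and $2Q(v_+,\bar v_+)$. If $\xi',\xi''\in\cA$ and $\xi=\xi'\pm\xi''$, then $\sigma-|\xi'|\mp|\xi''|$ equals $\ell-2M+O(1)$ for the upper sign and $\ell+O(1)$ for the lower sign. For fixed $\xi$, the vector $\xi'_\perp$ lies in an annulus of area $O(M)$ for the upper sign. For the lower sign it lies in a strip of area $O(M^2/\jb{\xi_\perp})$, and
\begin{equation}\label{cone}
|\xi_1|\le|\xi_\perp|/10+O(1).
\end{equation}
Integrating the products of exponentials explicitly in $t$, and using \eqref{Kgamma}, we obtain
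\begin{equation}\label{V2}
|V_{++}|\lesssim a^2\jb{\ell-2M}^{-1}R\,\one_{\cA+\cA}(\xi),\qquad|V_{+-}|\lesssim a^2\jb\ell^{-1}R .
\end{equation}
This gives the second bound in \eqref{low}.

On $\cA+\cA$ we have $\xi_1\approx M$, $\xi_1\le1.1M$ and $|\xi|\le2M$. For $\sigma\ge0$, Lemma \ref{Lconv}(iii) applies to $V_{++}$ with $g(\ell',\varsigma)=a^2\jb{\ell'+\varsigma-2M}^{-1}\jb\varsigma^{-1}$. For $\sigma<0$ we have $|V_{++}|\lesssim a^2M^{-1}R$, and Lemma \ref{Lconv}(ii) applies. Thus $|V_{++}|*R\lessapprox a^2/\jb\xi$.

On the set \eqref{cone} we have $\jb\ell+\jb d\gtrsim\jb\xi$. Hence
\[
|V_{+-}|\lesssim a^2\jb\xi^{-2}\big(\jb\ell^{-1}+\jb d^{-1}\big).
\]
The part with spatial frequency at most $M^{2/3}$ contributes to $|V_{+-}|*R$ an amount
\[
\lessapprox a^2\int_{|\xi'|\le M^{2/3}}\jb{\xi'}^{-2}\jb{\xi-\xi'}^{-1}d\xi'\lessapprox a^2M^{2/3}/\jb\xi .
\]
The remaining part is $O(a^2M^{-4/3}\jb\ell^{-1}+a^2M^{-2/3}R)$. By Lemma \ref{Lconv}(i) and (ii), it contributes $\lessapprox a^2M^{-1/3}+a^2M^{1/3}/\jb\xi$. This proves \eqref{low}.

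\subsubsection*{Step 3. The higher iterates}
For $2\le k\le n$, let $a_k$ be the least constant with $|V_k|\le a_kR$. Then $a_2\lesssim a^2$. By \eqref{rec}, \eqref{low} and Lemma \ref{Lconv}(ii), for $k\ge3$ we have
\[
a_k\lessapprox a\,a_{k-1}+\one_{k\ge4}\,a^2M^{2/3}a_{k-2}+M\sum_{3\le j\le k-3}a_ja_{k-j}.
\]
In particular $a_3\lessapprox a^3$ and $a_4\lessapprox a^4M^{2/3}$. Let $\rho=M^{-1/16}$. Induction on $k$ gives
\begin{equation}\label{ak}
a_k\le M^{-1}\rho^{k+1}\qquad(3\le k\le n).
\end{equation}
Indeed, for $k\ge5$ the three terms are smaller than the right side of \eqref{ak} by the factors $a\rho^{-1}$, $a^2M^{2/3}\rho^{-2}$ and $n\rho$. Each of these is at most $M^{-1/20}$.

By Plancherel's theorem, $\|V_k\|_{L^2}\le M^C\rho^k$ for $1\le k\le n$. Insert this in the definition of $v^{(k)}$ and use Bernstein's inequality. Since $e^{\gamma_0T}\le\rho^{-1/2}$ for large $M$, we get
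\begin{equation}\label{Hk}
\sup_{0\le t\le T}\|v^{(k)}(t)\|_{H^5}\le M^C\rho^{k/2}\qquad(1\le k\le n).
\end{equation}
We fix the absolute constant $k_0$ so that the right side of \eqref{Hk} is $O(\rho)$ for $k=k_0$. Then $\sum_{k_0\le k\le n}|v^{(k)}|\le1$ on $[0,T]\times\R^3$.

The function $v^{\rm app}=\sum_{k\le n}v^{(k)}$ solves \eqref{int} with $Q(v^{\rm app})-r$ in place of $Q(v)$, where
\[
r=\sum_{j,k\le n<j+k}Q(v^{(j)},v^{(k)}),\qquad\sup_{0\le t\le T}\|r(t)\|_{H^3}\le e^{-n}.
\]

\subsubsection*{Step 4. The exact solution}
We use Sections \ref{S4} and \ref{S5} with $s=\frac12+\epsilon$. By Step 1, $\|D\|_{L^2\cap C^s}\lesssim M^{2\epsilon}$. Extend $v^{(k)}$, $k\ge2$, by zero to $t<0$. Then $v^{(2)}=\cK(Q(v^{\ext})-F^{\ext})$, and in the recursion for $k\ge3$ we may replace $v^{(1)}$ by $v^{\ext}$. By \eqref{lin1}, \eqref{lin2} and \eqref{main}, on $[0,T]$ we can write $v^{\rm app}=v'+v''$, where
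\[
v'=v^{\ext}+\sum_{2\le k<k_0}v^{(k)},\qquad\|v'\|_{\cS}\lesssim M^{2k_0\epsilon},\qquad\|v''\|_{L^\infty}\le1 .
\]
We set $v''=0$ outside $[0,T]$. Put $\gamma=M^{9k_0\epsilon}$. We claim that, for $t_1\le T$, the solution of
\[
w(t)=\int_0^tE(t-t')\big(2Q(v^{\rm app},w)+F\big)(t')\,dt'
\]
satisfies
\begin{equation}\label{stab}
\sup_{0\le t\le t_1}\|w(t)\|_{L^2}\lesssim e^{\gamma T}\|F\|_{L^2([0,t_1]\times\R^3)}.
\end{equation}
To see this, extend $F$ by zero and consider the equation for $e^{-\gamma t}w$ on $\R^{1+3}$, with coefficient $v'+v''$. By \eqref{Kgamma}, the multiplier $K(\gamma+i\sigma,\xi)$ maps $X_\gamma^{-b}$ into $X^b_\gamma\cap L^\infty L^2$, uniformly in $\gamma$. By \eqref{bil2}, multiplication by $v'+v''$ maps $X_\gamma^b$ into $X_\gamma^{-b}$ with norm $O(\gamma^{-b}M^{2k_0\epsilon})$. This tends to zero, since $b\ge1/4$. The Neumann series therefore converges. Its sum is supported in $t\ge0$. It agrees with $e^{-\gamma t}w$ on $[0,t_1]$, because $v^{\rm app}$ is bounded there and the Volterra equation has a unique solution. This proves \eqref{stab}.

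Let $U$ be the classical solution with the data of Step 1. Then $w=\partial U-v^{\rm app}$ solves the above equation with $F=Q(w)+r$. Apply \eqref{stab} successively to the spatial derivatives of $w$ of order $0,1,2,3$. The terms in which derivatives fall on $v^{\rm app}$ are controlled by \eqref{Hk}. For $y(t_1)=\sup_{t\le t_1}\|w(t)\|_{H^3}$ and large $M$ we obtain
\[
y\le e^{5\gamma T}(y^2+e^{-n}).
\]
Since $n\ge\gamma^2$, a continuity argument gives $y\le e^{-n/2}$. Hence $U$ exists on $[0,T]$. The bound (ii) follows from \eqref{Hk}, together with \eqref{mem} for $U_{tt}$.

\subsubsection*{Step 5. The integral along the ray}
By Fourier inversion,
\begin{equation}\label{ray}
\int_0^tv^{(k)}\big(t',(t'+M^{-1})\mathbf e_1\big)dt'=\frac1{(2\pi)^4}\int\frac{e^{(k\gamma_0+i\ell)t}-1}{k\gamma_0+i\ell}\,e^{i\xi_1/M}\,V_k(\zeta)\,d\zeta .
\end{equation}
This is $O(e^{k\gamma_0T}\int\jb\ell^{-1}|V_k|\,d\zeta)$. By \eqref{ak} and Lemma \ref{Lconv}(i), the sum over $k\ge3$ is $o(1)$. By \eqref{Vp} and \eqref{V2}, the contributions of $V_+$ and $V_{++}$ are $\lessapprox a$ and $\lessapprox a^2$. The contribution of $w$ is also negligible. Only $V_{+-}$ remains.

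Put $\gamma_1=2\gamma_0$ and $K_*=k_1K^0-k_2K^1$, where $K^0$ and $K^1$ are the first two components of $K$. Let $\xi'=\xi(M+l',p')$, $\xi''=\xi(M+l'',p'')$ and $\xi=\xi'-\xi''$. The contribution of $V_{+-}$ to the left side of (iii) is $a^2M$ times
\begin{multline*}
\frac1\pi\int\phi_1(l')\phi_1(l'')\phi_2(p')\phi_2(p'')\,q_M\;MK_*\big(\gamma_1+i(\ell-\xi_1),\xi\big)\,e^{i\xi_1/M}\\
\times\frac{e^{(\gamma_1+i\ell)t}-1}{\gamma_1+i\ell}\cdot\frac{d\ell\,dl'\,dl''\,dp'\,dp''}{\gamma_1+\delta+i(\ell-l'+l'')+O(M^{-1})},
\end{multline*}
where $q_M=M^{-2}\big(k_1z_+(\xi')\overline{z_+(\xi'')}+k_2\,\xi'\cdot\xi''\big)$. As $M\to\infty$, $q_M$ converges to a positive symmetric function $q(p',p'')$. Set $y=(|p'|^2-|p''|^2)/2$. For fixed values of the integration variables with $y\ne0$,
\[
\frac{\xi_1}M\to-y,\qquad MK_*\to\frac{i(k_1+k_2)\,y}{|p'-p''|^2}.
\]

We justify the passage to the limit. Where $|\ell|\le|\xi|/2$, \eqref{cone} gives $\jb d\gtrsim\jb\xi\ge M|p'-p''|$. So the integrand is $O(\jb\ell^{-2}|p'-p''|^{-1})$, which is integrable. Where $|\ell|>|\xi|/2$, the integrand is $O(\jb\ell^{-1}\jb d^{-1}|p'-p''|^{-1})$. By the Cauchy--Schwarz inequality, its integral in $\ell$ is $O(\jb\xi^{-1/2}|p'-p''|^{-1})$, so this region disappears in the limit.

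Dominated convergence thus applies, uniformly in $t\in[0,T]$. In the limit, the integral in $\ell$ equals $2\pi\int_0^te^{(-\delta+i(l'-l''))t'}dt'$. Symmetrizing in $p'$ and $p''$ replaces $iye^{-iy}$ by $y\sin y$. Since $a^2M=M^{2\epsilon}$, we obtain (iii) with
\[
\Phi_0(t)=\Gamma\int_0^te^{-\delta t'}\Big|\int\phi_1(l)e^{ilt'}dl\Big|^2dt',
\]
\[
\Gamma=2(k_1+k_2)\iint\phi_2(p')\phi_2(p'')\,q(p',p'')\,\frac{y\sin y}{|p'-p''|^2}\,dp'dp'' .
\]
We have $\Gamma>0$, because $|y|<1$. The inner integral in $\Phi_0$ is a nonzero entire function of $t'$, so $\Phi_0$ is strictly increasing. \qed

\subsection{Proof of Theorem \ref{T2}}
We may assume $0<s<1/2$. Take $U$ from Proposition \ref{Pback} with $\epsilon<1/2-s$, and translate it so that the ray becomes $x=t\mathbf e_1$. Define
\[
W_\pm(t)=(k_1U_t\pm k_2U_{x_1})(t,t\mathbf e_1)-\frac\delta2,\qquad\Phi(t)=\int_0^tW_-\,dt',
\]
and let $h=\exp\big(-M^{2\epsilon}\Phi_0(T/2)\big)$. Every power of $M$ is $h^{-o(1)}$. By (ii) and (iii),
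\begin{equation}\label{Phi}
|W_\pm|+|W_\pm'|+e^{-\Phi}\le h^{-o(1)}\ \text{ on }[0,T],\qquad e^\Phi\ge h^{-1+o(1)}\ \text{ on }[T/2,T].
\end{equation}

Let $\phi_3\ge0$ be a nonzero smooth function supported in the unit ball, and put
\[
\phi_h(x)=h^{2/3}\phi_3(x_1/h,\,x_\perp/\sqrt h).
\]
Multiply the data $u_0,u_1,u_*$ of $U$ by a fixed cutoff equal to one on $|x|\le10+2T$. Then add $\phi_h$ to $u_1$ and $-\delta\phi_h$ to $u_*$. The resulting data are smooth and have a fixed compact support. By (i), their $\cD^s$ norm is $O(aM^s+h^{2/3-s})=o(1)$. Suppose that their classical solution $u$ exists on $[0,T]$. We shall reach a contradiction for large $M$.

Consider $w=u-U$ in the cone $|x|\le10+2T-t$. By finite speed of propagation, $w(t)$ vanishes there outside
\[
\Omega_t=\{|x+\mathbf e_1|\le1+t+2h\}.
\]
We extend it by zero. The two solutions have the same $Z(0)$ in the cone, so \eqref{mem} gives
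\[
\Box w=F-\nu\int_0^te^{-\nu(t-t')}F(t')\,dt',\qquad F=Q(\partial w)+2Q(\partial U,\partial w)-\delta w_t .
\]
Let $\psi=e^{(x_1-t)/h}$, so that $\Box\psi=0$. On $\Omega_t$ we have $|x_\perp|^2\lesssim t-x_1+2h$. Hence
\begin{equation}\label{vol}
\int_{\Omega_t}\psi\,dx\lesssim h^2,\qquad\int_{\Omega_t}|x-t\mathbf e_1|^2\psi\,dx\lesssim h^3 .
\end{equation}
Define
\[
I=\int w\psi\,dx,\qquad J=\int(w_t-w_{x_1})\psi\,dx,\qquad\mathcal E=\int|\partial w|^2\psi\,dx,\qquad f=\int F\psi\,dx .
\]
Integration by parts gives
\[
I'=\int(w_t+w_{x_1})\psi\,dx=J-\frac{2I}h,\qquad J'=f-\nu\int_0^te^{-(\nu+1/h)(t-t')}f(t')\,dt' .
\]
Moreover $I(0)=0$, $J(0)\approx h^{8/3}$ and $I=-h\int w_{x_1}\psi\,dx$. By \eqref{vol},
\[
|J|\lesssim h\,\mathcal E^{1/2},\qquad|I|\lesssim h^2\mathcal E^{1/2},\qquad|f|\lesssim\mathcal E+h^{1-o(1)}\mathcal E^{1/2}.
\]
In $f$, we replace $\partial U(t,x)$ by its value at $(t,t\mathbf e_1)$. The error is controlled by (ii) and \eqref{vol}. The derivatives of $w$ in $x_\perp$ then integrate to zero. Since $Q$ is positive definite,
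\begin{equation}\label{flow}
f\ge c\,\mathcal E+W_-J+W_+I'-h^{3/2-o(1)}\mathcal E^{1/2}.
\end{equation}

Put $\mathcal H(t)=\int_0^te^{-\Phi}\mathcal E\,dt'$. We integrate $(e^{-\Phi}J)'=e^{-\Phi}(J'-W_-J)$ and use \eqref{flow}. There are three error terms, which we estimate with \eqref{Phi}; note that $|\Phi'|\le1/(2h)$.
\begin{itemize}
\item The last term of \eqref{flow} contributes at most $h^{3/2-o(1)}\mathcal H^{1/2}$.
\item The memory term in $J'$ contributes at most
\[
Ch\int_0^te^{-\Phi}|f|\,dt'\lesssim h\mathcal H+h^{2-o(1)}\mathcal H^{1/2}.
\]
\item In $\int_0^te^{-\Phi}W_+I'\,dt'$ we integrate by parts. The resulting integral is at most $h^{2-o(1)}\mathcal H^{1/2}$. For the boundary term, $I(t)=\int_0^te^{-2(t-t')/h}J\,dt'$ gives
\[
e^{-\Phi(t)}|I(t)|\lesssim h\int_0^te^{-(t-t')/h}e^{-\Phi}\mathcal E^{1/2}dt'\le h^{3/2-o(1)}\mathcal H^{1/2}.
\]
\end{itemize}
Since $h^{3-o(1)}\ll h^{8/3}$, Young's inequality yields
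\[
e^{-\Phi}J\ge J(0)+c\,\mathcal H-h^{3/2-o(1)}\mathcal H^{1/2}\gtrsim h^{8/3}+\mathcal H .
\]
Consequently
\[
\mathcal H'=e^{-\Phi}\mathcal E\gtrsim h^{-2}e^{-\Phi}J^2\gtrsim h^{-2}e^{\Phi}\big(h^{8/3}+\mathcal H\big)^2 .
\]
Integrating this inequality gives $\int_0^Te^\Phi dt\lesssim h^{-2/3}$. This contradicts \eqref{Phi} for large $M$. Hence $T^*\le T$, and the continuation criterion of Section \ref{S2} completes the proof. \qed

\appendix
\section{Analytic tools}\label{App}

\subsection{Box norms}
In the next lemma, $[g]_{\mathrm B}$ stands for $[g]_{\omega,\kappa,\theta}$ when $\mathrm B=\mathrm B(\omega,\kappa,\theta)$.

\begin{lemma}\label{Lbox}
Let $\Xi=\{|e_\omega|\lesssim\kappa,\ |\ell_\omega|\lesssim\kappa\theta\}$.
\begin{enumerate}[label=(\roman*)]
\item Convolution with a finite measure is bounded in every box norm, with norm at most the mass of the measure.
\item If $\mathrm B$ and $\mathrm B'$ have the same direction and $\mathrm B\subset C\mathrm B'$, then
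\[
[g]_{\mathrm B'}\lesssim[g]_{\mathrm B}\lesssim(|\mathrm B'|/|\mathrm B|)^{1/2}[g]_{\mathrm B'} .
\]
\item If $g$ has spectrum in $\Xi$, then $\|g\|_{L^\infty}\lesssim[g]_{\omega,\kappa,\theta}$.
\item Let $\sT$ be the convolution with a measure of mass $O(1)$ whose Fourier transform is supported in $\Xi$. Let $\|\cdot\|$ be the $L^2$ norm or any box norm. Then $\|\sT(fg)\|\lesssim[f]_{\omega,\kappa,\theta}\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from translation invariance, and (ii) from covering by translates. Choose a Schwartz function $k$ on $\R^3$, adapted to $\mathrm B(\omega,\kappa,\theta)$, with $\|k\|_{L^1}\lesssim1$ and $\hat k(e_\omega)=1$ on $\Xi$. The operator
\[
\sT'F(t,x)=\int k(y)F(t-\omega\cdot y,x-y)\,dy
\]
has symbol $\hat k(e_\omega)$. By the Cauchy--Schwarz inequality,
\[
|\sT'(fg)(t,x)|^2\lesssim[f]^2_{\omega,\kappa,\theta}\int|k(y)|\,|g(t-\omega\cdot y,x-y)|^2dy .
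\]
Taking the second factor equal to one gives (iii). Integrating the inequality, and using $\sT=\sT\sT'$ and (i), gives (iv).
\end{proof}

\subsection{Convolution inequalities}
We use the notation of Section \ref{S6}, including the truncation of time frequencies from Step 2. Part (ii) below is a standard computation; compare \cite{FK,Gru}.

\begin{lemma}\label{Lconv}
The following bounds hold, the last two for $|\xi|\le N$.
\begin{enumerate}[label=(\roman*)]
\item $\sup_\ell\int R(\ell-\xi_1,\xi)\,d\xi\lessapprox M$.
\item $R*R\lessapprox M/\jb\xi$.
\item Suppose that $0\le H(\zeta)\le M^{-1}g(|\xi|+\xi_1,\sigma-|\xi|)$, and that $H$ is supported where $|\xi|\le2M$ and $|\xi|+\xi_1\ge M/2$. Then $H*R\lessapprox\|g\|_{L^1}/\jb\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R\le\sum_\pm\jb\xi^{-1}\jb{\sigma\mp|\xi|}^{-1}$. In polar coordinates the integral in (i) is bounded by a constant times
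\[
\sum_\pm\int_0^N\int_{-1}^1\jb{\ell-r(y\pm1)}^{-1}\,r\,dy\,dr\lesssim N\log N .
\]

For (ii), the integration in $\sigma'$ costs a logarithm. It reduces the estimate to a bound, uniform in $\sigma$, for
\[
\int_{r_1,r_2\le N}\jb{r_1}^{-1}\jb{r_2}^{-1}\jb{\sigma\pm r_1\pm r_2}^{-1}d\xi',\qquad r_1=|\xi'|,\quad r_2=|\xi-\xi'| .
\]
If $|\xi|\le1$, this is $O(N)$. Otherwise, $d\xi'=2\pi|\xi|^{-1}r_1r_2\,dr_1dr_2$ gives $O(N\log N/|\xi|)$.

For (iii) we use the coordinates \eqref{par}. It suffices to show that, for $\ell'\approx M$ and all $\sigma$,
\begin{equation}\label{key}
M^2\int_{|p|\le2}R(\zeta-\zeta')\,dp\lessapprox\frac M{\jb\xi},\qquad\zeta'=\big(|\xi(\ell',p)|,\,\xi(\ell',p)\big).
\end{equation}
For $|\xi|\le1$ this follows from $R\le\jb{\xi_\perp}^{-1}$. For $|\xi|>1$ we use $R\lesssim\jb\xi^{-2}\one_{|\xi|\le N}+\jb\mm^{-1}$. The first term contributes $O(\log N)$ to \eqref{key}, which is acceptable since $|\xi|\le N$. For the second, a computation gives
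\[
\mm(\zeta-\zeta')=\frac{M^2\ell}{\ell'}|p|^2-2M\xi_\perp\cdot p+(\ell-\ell')(2\xi_1-\ell)+|\xi_\perp|^2=c_2|p|^2+c_1\cdot p+c_0 .
\]
Put $\bar c=|c_0|+|c_1|+|c_2|$. Let $c>0$ be a small constant. If $|\ell|+|\xi_\perp|\ge c|\xi|/n$, then $|c_1|+|c_2|\gtrsim M|\xi|/n$. If not, then $|\ell|+|\xi_\perp|\le c\min(M,|\xi|)$, and so $|c_0|\approx M|\xi|$. In both cases $M|\xi|\lessapprox\bar c$.

The set of $|p|\le2$ on which this polynomial has modulus at most $y$ has area $O(y/\bar c)$. This is clear if $|c_0|\gg|c_1|+|c_2|$. If $|c_1|\gg|c_2|$, the gradient has size $|c_1|$. In the remaining case $|c_2|\approx\bar c$, and the set lies in an annulus of area $2\pi y/|c_2|$. Hence
\[
\int_{|p|\le2}\jb{\mm(\zeta-\zeta')}^{-1}dp\lesssim\frac{\log(2+\bar c)}{\bar c}\lessapprox\frac1{M|\xi|},
\]
which proves \eqref{key}.
\end{proof}

\end{document}
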